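\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{sthm}{Schrittesser's Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fct}[thm]{Fact}

\newcommand{\eL}{\mathbf L}
\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\res}{\mathbin{\upharpoonright}}
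\DeclareMathOperator{\Long}{Long}

\title[Orthogonal families, Laver reals and mad families]{Co-analytic maximal orthogonal families, Laver reals and mad families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is a $\Pi^1_1$ maximal orthogonal family of Borel probability measures in the extension of $\eL$ by a countable support iteration of Laver forcing of any length. We also construct a model with such a family, a $\Delta^1_2$ Vitali set and a $\Delta^1_2$ ultrafilter, in which no infinite mad family is a union of $\aleph_1$ analytic sets; in particular, none is $\mathbf\Sigma^1_2$. This answers two questions of Schrittesser. Both proofs compare different generic filters over one countable model.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Given a binary relation $\cR$, a set is \emph{$\cR$-discrete} iff distinct members of it are never related. We are mainly concerned with two examples. For non-orthogonality on the space $P(2^\omega)$ of Borel probability measures on Cantor space, the maximal discrete sets are the \emph{maximal orthogonal families}, or \emph{mofs}. For the relation of having infinite intersection on $[\omega]^\omega$, the infinite maximal discrete sets are the \emph{mad families}.

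Neither kind of family can be analytic \cite{PR,Mathias}, and both can be $\Pi^1_1$ in $\eL$ \cite{FT,Miller89}. Mofs appear to be much more fragile. A mad family can survive the addition of Cohen reals, whereas any new real destroys every old mof \cite{S,ST}. Thus at best the \emph{definition} of a mof survives, and no $\Pi^1_1$ definition does if there is a Cohen, random or Mathias real over $\eL$ \cite{FT,FFT,ST}. Schrittesser and T\"ornquist \cite{ST} found $\Pi^1_1$ mofs in the extensions by one Sacks or Miller real. The following theorem from \cite{S} then gave one together with $\neg\mathsf{CH}$.

\begin{sthm}
After a countable support iteration of Sacks forcing over $\eL$, each $\Sigma^1_1$ binary relation has a $\Delta^1_2$ maximal discrete set.
\end{sthm}

Schilhan \cite{Schilhan} extended this to hypergraphs, to splitting forcing and to finite products. These theorems treat all analytic relations at once, so they cannot tell mofs from mad families. They also rest on versions of Galvin's partition theorem, which is false for Laver forcing. For instance, every Laver tree has distinct branches which are related by $\sup_k\bigl||x\cap k|-|y\cap k|\bigr|<\infty$, and others which are not.

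\medskip

The paper \cite{S} ends with two questions. Does the Laver extension have a $\Pi^1_1$ mof? Can there be a $\Pi^1_1$ mof if there is no $\Pi^1_1$ mad family? We answer both affirmatively, in a strong form.

\begin{thm}\label{t.laver}
In the extension of $\eL$ by a countable support iteration of Laver forcing of any length there is a $\Pi^1_1$ mof.
\end{thm}

In particular, a $\Pi^1_1$ mof is consistent with $\mathfrak b=\aleph_2$ and the Borel Conjecture. To our knowledge, it was open whether such a family can coexist with even one dominating real over $\eL$.

\begin{thm}\label{t.nomad}
There is a cardinal preserving extension of $\eL$ in which $2^{\aleph_0}=\aleph_2$ and
\begin{enumerate}[(a)]
\item there is a $\Pi^1_1$ mof;
\item every $\Sigma^0_2$ equivalence relation on an effectively presented compact metric space has a $\Delta^1_2$ transversal, so there is a $\Delta^1_2$ Vitali set;
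\item there is a $\Delta^1_2$ non-principal ultrafilter on $\omega$;
\item no mad family is a union of $\aleph_1$ analytic sets, so no mad family is $\mathbf\Sigma^1_2$.
\end{enumerate}
\end{thm}

The Cohen extension of $\eL$ has a $\Pi^1_1$ mad family \cite{Miller89} and no $\Pi^1_1$ mof. Hence neither existence statement implies the other.

\medskip

We replace the partition theorem by a statement about points which have no neighbors at earlier stages of an iteration.

\begin{dfn}
Let $G_\alpha$ be generic over $\V$ for an iteration of length $\alpha$. A point $z\in\V[G_\alpha]$ is \emph{$\cR$-new} iff there are no $\xi<\alpha$ and $y\in\V[G_\xi]$ with $z\mathrel{\cR}y$.
\end{dfn}

In \S\ref{s.mad} we define a forcing $\QQ(\cA)$ which destroys a given almost disjoint family $\cA$.

\begin{thm}\label{t.new}
Let $G_\alpha$ be generic for a countable support iteration. In each of the following cases, every $\cR$-new point of $\V[G_\alpha]$ belongs to an analytic $\cR$-discrete set coded in $\V$.
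\begin{enumerate}[(a)]
\item All iterands are Laver forcing, and $\cR$ is non-orthogonality.
\item $\V\models\mathsf{CH}$, $\alpha\le\omega_2$, all iterands have the form $\QQ(\cA)$, and $\cR$ is an $F_\sigma$ relation on a compact metric space, coded in $\V$.
\end{enumerate}
\end{thm}

In both cases, the behavior of a point at scales lying in a long gap of a generic set is governed by the ground model. For (a), we show that the square roots of the densities of a measure have almost no mass at these scales. The gaps of two suitable Laver reals cover almost all scales, and orthogonality follows. For (b), the generic set is unsplit over the ground model, so we cannot simply place different generic sets in different regions of $\omega$. Instead we code each generic set into the \emph{pairs} of intervals which it meets.

The closest earlier work on Laver forcing is as follows. Doucha \cite{Doucha} canonized, on a single Laver tree, the equivalence relations given by $F_\sigma$ P-ideals. Banerjee and Gaspar \cite{BG} treated Borel chromatic numbers of locally countable $F_\sigma$ graphs in the Laver model. Schrittesser and T\"ornquist \cite{ST2} found a $\Pi^1_1$ mad family after adding one Laver real. The use of generics over countable models to produce discrete sets is familiar from \cite{KSZ,Schilhan}.

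Our $\QQ(\cA)$ is a one-step variant of the forcing with which Guzm\'an and Kalajdzievski \cite{GK} destroy a mad family while preserving P-points. Their work builds on Shelah's model of $\mathfrak b<\mathfrak a$ \cite{Shelah}, which Brendle and Raghavan \cite{BR} adapted to unions of closed sets. Properness and preservation of P-points are thus essentially from \cite{GK}. We prove them for our variant because we need the finer Lemmas~\ref{l.master} and~\ref{l.gap}.

\subsection*{Organization of the paper}
In \S\ref{s.prelim} we collect facts about measures and iterations. Theorem~\ref{t.new}(a) is proved in \S\ref{s.laver} and Theorem~\ref{t.new}(b) in \S\ref{s.mad}. In \S\ref{s.mof} we characterize the existence of a $\Pi^1_1$ mof by a covering property and deduce Theorems~\ref{t.laver} and~\ref{t.nomad}. Two questions are listed in \S\ref{s.questions}.

\section{Preliminaries}\label{s.prelim}

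``Almost all'' means all but finitely many. For $x\subseteq\omega$ we write $x(0)<x(1)<\dots$ for its elements, $x\res n$ for $\{x(i):i<n\}$, and $1_x$ for its characteristic function. A \emph{gauge} is a strictly increasing $h\in\omega^\omega$ with $h(0)>0$.

An interval $[k,l)$ is \emph{$f$-long} iff $f(k)\le l$. Given a partition $\bar I=\langle I_n:n\in\omega\rangle$ of $\omega$ into consecutive finite intervals, let
\[
\Long(f)=\{n: I_n\text{ is $f$-long}\}.
\]
We say $\bar I$ \emph{dominates} $M$ iff $\Long(f)$ is cofinite for all $f\in\omega^\omega\cap M$.

Compact metric spaces and analytic sets are reinterpreted in extensions as usual. Finite powers of a metric space carry the maximum metric.

\subsection*{Measures}
With $N_t$ the basic open subset of $2^\omega$ given by $t$, let
\[
\|\mu-\nu\|_k=\sum_{t\in2^k}|\mu(N_t)-\nu(N_t)|,\qquad
\rho_k(\mu,\nu)=\sum_{t\in2^k}\sqrt{\mu(N_t)\nu(N_t)}.
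\]
The metric $\sum_k2^{-k}\|\mu-\nu\|_k$ makes $P(2^\omega)$ compact. The numbers $\rho_k(\mu,\nu)$ decrease to the Hellinger integral of $\mu$ and $\nu$, so $\mu\perp\nu$ iff $\inf_k\rho_k(\mu,\nu)=0$ (cf.\ \cite{Kakutani}). In particular, non-orthogonality is $F_\sigma$. Any measure is orthogonal to all but countably many members of an orthogonal family.

\begin{fct}[{\cite[Lemma 4.2]{ST}}]\label{f.code}
If there is a $\Sigma^1_2$ mof, then there is a $\Pi^1_1$ mof.
\end{fct}

\subsection*{Iterations}
Throughout, $\PP_\alpha$ is a countable support iteration of proper forcings $\dot\QQ_\xi$. Each of them adds an infinite set $x_\xi\subseteq\omega$ which, together with $\V[G_\xi]$, determines the $\QQ_\xi$-generic filter. We view Laver conditions as trees of finite subsets of $\omega$ under end-extension. An extension of a tree is \emph{pure} iff it has the same stem.

We use the following standard results; see \cite{Abraham,BJ,Laver,Shelah}, and \cite{BS} for (c).

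\begin{fct}\label{f.standard}\leavevmode
\begin{enumerate}[(a)]
\item $\V[G_\alpha]$ is an extension of $\V[G_\xi]$ by a countable support iteration of the remaining iterands.
\item Any sentence is decided by a pure extension of a given Laver tree. For any dense set $D$, some countable subset of $D$ is predense below a pure extension. An extension $\W$ of $\V$ by iterated Laver forcing has the \emph{Laver property} over $\V$: if $\langle F_n\rangle\in\V$ is a sequence of finite sets and $y\in\W\cap\prod_nF_n$, there is $\langle S_n\rangle\in\V$ with $|S_n|\le2^n$ and $y(n)\in S_n$ for all $n$.
\item If each iterand preserves all P-points, then so does $\PP_\alpha$.
\item If $\mathsf{CH}$ holds, $\alpha\le\omega_2$, and each iterand has size at most continuum, then $\PP_\alpha$ is $\aleph_2$-cc and $\mathsf{CH}$ holds at all stages below $\omega_2$.
\end{enumerate}
\end{fct}

\subsection*{Countable models}
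The letter $M$ denotes a countable elementary submodel of a large $H_\theta$ which contains the forcing at hand. The filters $H\subseteq\PP_\alpha\cap M$ which are generic over $M$ form a Borel set. The evaluation $H\mapsto\dot z^H$ of a name $\dot z\in M$ for a point of a Polish space is a Borel map. We write $M[H]$ for the corresponding extension of the transitive collapse of $M$, and $H_\xi$ for the restriction of $H$ to $\PP_\xi$.

At a limit stage, a condition is in the generic filter iff all its proper initial segments are. So if $H\ne H'$, the least $\beta\in M$ with $H_\beta\neq H'_\beta$ is a successor $\xi+1$, and
\begin{equation}\label{e.first}
H_\xi=H'_\xi\quad\text{and}\quad x_\xi^H\ne x_\xi^{H'}.
\end{equation}

To prove Theorem~\ref{t.new} it suffices, by density, to show the following.
\begin{itemize}
\item[$(\star)$] Suppose $\alpha>0$, $p$ forces that $\dot z$ is $\cR$-new, and $p,\dot z,\cR\in M$. Then there is a Borel set $K$ of $M$-generic filters containing $p$ such that some $q\le p$ forces $\dot G\cap M\in K$, and $\neg(\dot z^H\mathrel{\cR}\dot z^{H'})$ for all distinct $H,H'\in K$.
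\end{itemize}
Indeed, $\{\dot z^H:H\in K\}$ is then analytic and discrete, and discreteness is absolute.

We obtain $q$ from a version of Shelah's proof that properness is preserved. The names and sentences in the next lemma need not lie in $M$.

\begin{lem}\label{l.iteration}
Let $\cO_0$ be a countable family of open subsets of $\omega^\omega$. For $\xi\in M$ with $0<\xi\le\alpha$, let $\dot\cO_\xi$ be a $\PP_\xi$-name for a subfamily, and suppose these families are forced to decrease with $\xi$. Let $(*_\xi)$ be the statement
\[
G_\xi\text{ is generic over $M$, and }\omega^\omega\cap M[G_\xi]\subseteq O\text{ for all }O\in\cO_\xi.
\]
For $\xi\in M\cap\alpha$ let $\varphi_\xi$ be a sentence of the forcing language of $\PP_{\xi+1}$. Assume $(*_0)$. Assume also that for each $\xi\in M\cap\alpha$, $\PP_\xi$ forces: if $(*_\xi)$ holds, then each condition in $\QQ_\xi\cap M[G_\xi]$ has an extension forcing $(*_{\xi+1})$ and $\varphi_\xi$.

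Then each $p\in\PP_\alpha\cap M$ has an extension forcing $(*_\alpha)$ and all $\varphi_\xi$.
\end{lem}

\begin{proof}
We show the following by induction on $\beta\in M$, $\beta\le\alpha$. Suppose $\gamma\in M\cap\beta$, and $q\in\PP_\gamma$ forces $(*_\gamma)$, $\dot p\in\PP_\beta\cap M$ and $\dot p\res\gamma\in G_\gamma$. Then some $q'\in\PP_\beta$ with $q'\res\gamma=q$ forces $(*_\beta)$, $\dot p\in G_\beta$, and $\varphi_\xi$ for all $\xi\in M\cap[\gamma,\beta)$. The successor step follows from the assumption.

Let $\beta$ be a limit. Fix $\gamma=\gamma_0<\gamma_1<\dots$ cofinal in $M\cap\beta$. List as $D_n$ the open dense subsets of $\PP_\beta$ in $M$. List as $(\dot f_n,O_n)$ the pairs of a $\PP_\beta$-name in $M$ for an element of $\omega^\omega$ and a member of $\cO_0$. Start with $q_0=q$ and $\dot p_0=\dot p$.

Given $q_n$ and $\dot p_n$, work in $\V[G_{\gamma_n}]$ with $q_n\in G_{\gamma_n}$. In $M[G_{\gamma_n}]$ choose a decreasing sequence of conditions in $D_n$ below $p_n$, with restrictions in $G_{\gamma_n}$, which decide longer and longer initial segments of $\dot f_n$. Its terms lie in $M$, and the decided values form a function $f^*\in M[G_{\gamma_n}]$. If $O_n\in\cO_{\gamma_n}$, then $f^*\in O_n$, so some term forces $\dot f_n\in O_n$. Let $p_{n+1}$ be such a term, or any term if $O_n\notin\cO_{\gamma_n}$. The induction hypothesis, applied to $q_n$ and $\dot p_{n+1}\res\gamma_{n+1}$, gives $q_{n+1}$.

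As in the usual proof \cite[\S2]{Abraham}, $q'=\bigcup_nq_n$ forces $\dot p_n\in G_\beta$ for all $n$. Since $\cO_\beta\subseteq\cO_{\gamma_n}$, it forces $(*_\beta)$.
\end{proof}

\section{Orthogonality and iterated Laver forcing}\label{s.laver}

\subsection{The gaps of a Laver real}
For an infinite set $x$, a gauge $h$ and $n\ge1$, the \emph{$n$th gap} of $x$ is the possibly empty interval
\[
J^h_n(x)=\{j: h(x(n-1))<j\text{ and }h(j)\le x(n)\}.
\]
Its elements satisfy $n\le j<x(n)$. Enlarging $h$ shrinks the gaps.

\begin{lem}\label{l.laverlimit}
Let $x$ be a Laver real over $\V$, and let $\W$ have the Laver property over $\V[x]$. In $\V$, let $\langle X_n\rangle$ be a sequence of compact metric spaces and $\langle\varepsilon_j\rangle$ a decreasing sequence of positive reals. Let $\langle z_n\rangle\in\W$ with $z_n\in X_n$.

Then $\V$ contains a gauge $h$ and a family of finite sets $C_s\subseteq X_{|s|}$, for $s\in[\omega]^{<\omega}$, such that for almost all $n$,
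\[
d(z_n,C_{x\res n})\le\varepsilon_j\quad\text{for all }j\in J^h_n(x).
\]
\end{lem}

\begin{proof}
Suppose first that $\W=\V[x]$. We argue by density. Let $s$ be the stem of a Laver tree. For each successor $s\cup\{k\}$, use pure decision and a finite net to shrink the tree above it so that it forces $d(\dot z_{|s|},y_{s,k})\le2^{-k}$ for some $y_{s,k}\in\V$. Keep an infinite set of successors along which $y_{s,k}$ converges, say to $c_s$. Repeat this at all remaining nodes, level by level.

Put $C_s=\{c_s\}$. Choose $h(j)$ so large that $d(y_{s,k},c_s)+2^{-k}\le\varepsilon_j$ whenever $s\subseteq j$ and $s\cup\{k\}$ is a remaining successor with $k\ge h(j)$. The resulting tree forces the conclusion.

In the general case, apply the Laver property to finite $\varepsilon_{x(n)}/2$-nets in the spaces $X_n$. We get a sequence in $\V[x]$ of tuples in $X_n^{2^n}$ such that some entry of the $n$th tuple is within $\varepsilon_{x(n)}/2$ of $z_n$. Apply the first case to these tuples and to $\langle\varepsilon_j/2\rangle$, and let $C_s$ consist of the entries of $c_s$.
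\end{proof}

\subsection{Square roots of measures}
Let $\lambda\in P(2^\omega)$ have full support, and work in the real Hilbert space $L^2(\lambda)$. Let $E_j$ be the conditional expectation given the first $j$ coordinates, and $E_{-1}=0$. For $J\subseteq\omega$ consider the orthogonal projection
\[
\Pi_J=\sum_{j\in J}(E_j-E_{j-1}).
\]
To a measure $\mu$ we associate the unit vectors
\[
u_k(\mu)=\sum_{t\in2^k}\sqrt{\mu(N_t)/\lambda(N_t)}\;1_{N_t}.
\]
We have
\begin{equation}\label{e.roots}
\langle u_k(\mu),u_k(\nu)\rangle=\rho_k(\mu,\nu),\qquad
\|u_k(\mu)-u_k(\nu)\|^2\le\|\mu-\nu\|_k,
\end{equation}
and Jensen's inequality gives
\begin{equation}\label{e.super}
0\le E_ku_{k+1}(\mu)\le u_k(\mu).
\end{equation}

\begin{dfn}
The pair $(\mu,x)$ is \emph{$(\lambda,h)$-quiet} iff for almost all $n$,
\begin{equation}\label{e.quiet}
\|\Pi_{J^h_n(x)}u_k(\mu)\|\le2^{-n}
\end{equation}
holds for all $k\in J^h_n(x)$ and for all $k\ge x(n)$.
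\end{dfn}
This property persists when $h$ is enlarged.

\begin{lem}\label{l.quiet}
Let $\V$, $x$ and $\W$ be as in Lemma~\ref{l.laverlimit}, and let $\mu\in\W$. There is $\lambda_0\in\V$ of full support such that for every $\lambda\in\V$ with $\lambda_0\ll\lambda$, the pair $(\mu,x)$ is $(\lambda,h)$-quiet for some gauge $h\in\V$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{l.laverlimit} with $z_n=\mu$ and $\varepsilon_j=2^{-j}4^{-j-1}$, obtaining $h$ and sets $C_s$. Choose $\lambda_0\in\V$ of full support with $\nu\ll\lambda_0$ for all $\nu\in\bigcup_sC_s$. Let $\lambda$ be given. We shall enlarge $h$ finitely often, and we write $J_n$ for $J^h_n(x)$.

\emph{The case $k\in J_n$.} For $\nu\in C_s$, the densities $u_k(\nu)^2$ converge in $L^1(\lambda)$ by the martingale convergence theorem. Hence the $u_k(\nu)$ converge in $L^2(\lambda)$ and form a relatively compact set. We may therefore enlarge $h$ so that
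\[
\sup_k\|(1-E_{h(i)})u_k(\nu)\|\le2^{-i-2}\quad\text{whenever }s\subseteq i+1\text{ and }\nu\in C_s.
\]
For large $n$ and $k\in J_n$ there is $\nu\in C_{x\res n}$ with $\|\mu-\nu\|_k\le4^{-k-1}$. By \eqref{e.roots},
\[
\|\Pi_{J_n}u_k(\mu)\|\le2^{-k-1}+2^{-x(n-1)-2}\le2^{-n}.
\]

\emph{The case $k\ge x(n)$.} Fix $n$, and put $w_k=E_{x(n)}u_k(\mu)$ for $k\ge x(n)$. By \eqref{e.super} these functions are non-negative and pointwise decreasing. Thus
\[
\|w_k-w_l\|^2\le\|w_k\|^2-\|w_l\|^2\qquad(k\le l).
\]
Split $[0,1]$ into $4^{n+2}$ equal intervals and sort the $w_k$ according to $\|w_k\|^2$. We obtain a tuple $z_n$ of $4^{n+2}$ of these functions such that every $w_k$ is within $2^{-n-2}$ of an entry of $z_n$.

The unit ball $B$ of $L^2(\lambda)$ is compact in the metric $\sum_j2^{-j}\|E_j(v-w)\|$, which induces the weak topology. Apply Lemma~\ref{l.laverlimit} to $z_n\in B^{4^{n+2}}$ with $\varepsilon_j=4^{-j-1}$. After enlarging $h$ we have finite sets $C'_s\subseteq B$ in $\V$ with the following property. For large $n$ with $J_n\neq\emptyset$, for $j=\max J_n$, and for each entry $w$ of $z_n$, some $v\in C'_{x\res n}$ satisfies $\|E_j(w-v)\|\le2^{-n-2}$. Enlarge $h$ once more so that
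\[
\|(1-E_{h(i)})v\|\le2^{-i-3}\quad\text{whenever }s\subseteq i+1\text{ and }v\in C'_s.
\]
Given $k\geq x(n)$, choose first $w$ and then $v$ as above. Then
\[
\|\Pi_{J_n}u_k(\mu)\|=\|\Pi_{J_n}w_k\|\le\|w_k-w\|+\|E_j(w-v)\|+\|\Pi_{J_n}v\|\le3\cdot2^{-n-2}.\qedhere
\]
\end{proof}

Call $x$ and $y$ \emph{$h$-apart} iff $\max(i,i')>h(h(\min(i,i'))+1)$ for almost all pairs $(i,i')\in x\times y$.

\begin{lem}\label{l.orth}
Suppose $(\mu,x)$ and $(\nu,y)$ are $(\lambda,h)$-quiet, $x$ and $y$ are $h$-apart, and $\mu\perp\lambda$. Then $\mu\perp\nu$.
\end{lem}

\begin{proof}
First, almost every $j$ lies in a gap of $x$ or in a gap of $y$. Indeed, if a large $j$ lies in no gap of $x$, then some $i\in x$ satisfies $j\le h(i)$ and $i\le h(j)$. If there is also such an $i'\in y$, then $\max(i,i')\le h(h(\min(i,i')))$.

Second, infinitely many $k$ lie in a gap of $x$ and also in a gap of $y$. To see this, take large consecutive elements $i<i'$ of $x\cup y$ with $i\in x$ and $i'\in y$, and let $k=h(i)+1$.

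Now let $N$ be large, and put $A=\bigcup_{n\ge N}J^h_n(x)$ and $A'=\bigcup_{n\ge N}J^h_n(y)$. Choose $j_0$ such that $A\cup A'$ contains all $j>j_0$. Let $k$ lie in gaps of both $x$ and $y$. For each $n\geq N$, either $k\ge x(n)$, or $k\in J^h_n(x)$, or $k$ is below all elements of $J^h_n(x)$. In the last case the left side of \eqref{e.quiet} is $0$. Hence $\|\Pi_Au_k(\mu)\|\le2^{1-N}$, and likewise $\|\Pi_{A'}u_k(\nu)\|\le2^{1-N}$. By \eqref{e.roots} and Cauchy--Schwarz,
\[
\rho_k(\mu,\nu)\le\|E_{j_0}u_k(\mu)\|+2^{2-N}.
\]
The functions $E_{j_0}u_k(\mu)$ are non-negative and lie in a fixed finite-dimensional space. Their integrals are $\rho_k(\mu,\lambda)$, which tend to $0$. So their norms tend to $0$, and $\inf_k\rho_k(\mu,\nu)\le2^{2-N}$. As $N$ was arbitrarily large, $\mu\perp\nu$.
\end{proof}

\subsection{Keeping Laver reals apart}
Fix $\sigma\colon\omega\to[\omega]^{<\omega}$ taking each value infinitely often. Call $x$ \emph{self-coding} for an interval partition $\bar I$ iff for almost all $n$ there is $i$ with $x(n)\in I_{2i}$ and $\sigma(i)=x\res n$.

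\begin{lem}\label{l.selfcode}
Suppose $\bar I$ dominates $M$.
\begin{enumerate}[(a)]
\item Distinct self-coding sets are $h$-apart for every gauge $h\in M$.
\item Each Laver tree in $M$ has an $M$-generic extension forcing that the generic set is self-coding.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A large element of one set and a large element of the other lie in different intervals of even index. So a whole interval lies between them, and it is long for $k\mapsto h(h(k)+1)$.

(b) List the dense sets in $M$ as $D_l$. We build the extension level by level, assigning to each node $s$ a tree $T^s\in M$ with stem $s$. We begin with the given tree. If $s$ is $l$ levels above the original stem, replace $T^s$ by a pure extension in $M$ below which $D_l\cap M$ is predense. The set of $k$ such that $s\cup\{k\}$ is a successor of $s$ lies in $M$, so it meets almost all $I_n$. Keep the infinitely many such $k$ in $\bigcup\{I_{2i}:\sigma(i)=s\}$, and assign to $s\cup\{k\}$ the part of $T^s$ through it. The nodes which are kept form the required tree.
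\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.new}(a)]
We verify $(\star)$ for a name $\dot\mu$. For $\xi\in M\cap\alpha$, fix an enumeration of the $\PP_\xi$-names in $M$ for elements of $\omega^\omega$. By diagonalization we get a Borel map $H_\xi\mapsto\bar I(H_\xi)$ such that $\bar I(H_\xi)$ dominates $M[H_\xi]$. Let $K$ be the set of $M$-generic $H\ni p$ such that $x^H_\xi$ is self-coding for $\bar I(H_\xi)$, for all $\xi\in M\cap\alpha$. Lemma~\ref{l.selfcode}(b) and Lemma~\ref{l.iteration}, with $\cO_0=\emptyset$, give $q\le p$ forcing $\dot G\cap M\in K$.

Let $H\ne H'$ be in $K$, and take $\xi$ as in \eqref{e.first}. By Fact~\ref{f.standard}, Lemma~\ref{l.quiet} applies in $M[H]$ to $(\dot\mu^H,x^H_\xi)$ and in $M[H']$ to $(\dot\mu^{H'},x^{H'}_\xi)$. The ground model is $M[H_\xi]$ in both cases. Let $\lambda\in M[H_\xi]$ be the average of the two resulting measures $\lambda_0$. Then both pairs are $(\lambda,h)$-quiet for a single $h\in M[H_\xi]$. The two Laver reals are $h$-apart by Lemma~\ref{l.selfcode}(a). Finally, $\dot\mu^H\perp\lambda$ because $p$ forces that $\dot\mu$ is new. Lemma~\ref{l.orth} gives $\dot\mu^H\perp\dot\mu^{H'}$.
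\end{proof}

\section{Destroying mad families}\label{s.mad}

\subsection{Admissible ideals}
Fix an infinite almost disjoint family $\cA$. A proper ideal on $\omega$ containing the finite sets is \emph{admissible} iff it is generated by $\cA$ together with an $F_\sigma$ subset of $\mathcal P(\omega)$. The union of an increasing $\omega$-sequence of admissible ideals is admissible. A family of sets is \emph{hereditary} iff it is closed under subsets.

\begin{lem}\label{l.long}
Let $\cJ$ be admissible and let $\cC_k\subseteq\cJ$, for $k\in\omega$, be compact and hereditary. There is $f\in\omega^\omega$ such that for each $c\in\cJ$ we have $I\setminus c\notin\cC_{\min I}$ for all $f$-long intervals $I$ with $\min I$ sufficiently large.
\end{lem}

\begin{proof}
Let $\cF\subseteq\cJ$ be an $F_\sigma$ ideal which includes the finite sets and all $\cC_k$, and which generates $\cJ$ together with $\cA$. Write $\cF$ as an increasing union of compact hereditary families $\cF_k$. If $\cA\setminus\cF$ is infinite, let $b_0,b_1,\dots$ be distinct members of it. Otherwise let every $b_j$ be $\omega\setminus\bigcup(\cA\setminus\cF)$. In both cases $b_j\notin\cF$, and each $c\in\cJ$ satisfies $c\cap b_j\in\cF$ for some $j$.

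By compactness, choose $f(k)>k$ so that for no $j\le k$ is $b_j\cap[k,f(k))$ the union of a member of $\cC_k$ and a member of $\cF_k$. If $c\cap b_j\in\cF_k$ and $j\le k$, then $[k,f(k))\setminus c\notin\cC_k$.
\end{proof}

Let $\cX$ be a family of non-empty finite sets. It is \emph{locally finite} iff each integer lies in finitely many of its members. A set is \emph{$\cX$-free} iff it includes no member of $\cX$; such sets form a compact hereditary family. We say $\cX$ is \emph{$\cJ$-large} iff all $\cX$-free sets are in $\cJ$. Largeness persists if we enlarge $\cJ$, or if we discard the members which meet a fixed finite set.

\begin{lem}[Thinning]\label{l.thin}
Let $\cJ$ be admissible and let $\cX_0\supseteq\cX_1\supseteq\dots$ be $\cJ$-large. There are an admissible $\cJ'\supseteq\cJ$ and a locally finite $\cJ'$-large $\cY\subseteq\cX_0$ such that $\cY\setminus\cX_k$ is finite for all $k$.
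\end{lem}

\begin{proof}
Let $\cC_k$ consist of the unions of $k$ many $\cX_k$-free sets. Take $f$ from Lemma~\ref{l.long}, and partition $\omega$ into $f$-long intervals $I_n$. Put $\cY=\bigcup_n\{e\in\cX_{\min I_n}:e\subseteq I_n\}$. If $a$ is $\cY$-free, then $a\cap I_n$ is $\cX_{\min I_n}$-free. By the choice of $f$, a member of $\cJ$ and finitely many $\cY$-free sets cannot cover $\omega$. Let $\cJ'$ be generated by $\cJ$ and the $\cY$-free sets.
\end{proof}

The next lemma is a case of Todorcevic's theorem that analytic selective ideals are bisequential \cite[Chapter 7]{Todorcevic}. We include a direct proof.

\begin{lem}\label{l.analytic}
Let $A$ be an analytic almost disjoint family and $\cU$ a non-principal ultrafilter disjoint from $A$. There are sets $c_i\notin\cU$, for $i\in\omega$, such that every member of $A$ is included in some $c_i$.
\end{lem}

\begin{proof}
We may assume $A=g[\omega^\omega]$ with $g$ continuous. Call a subset of $\omega^\omega$ \emph{negligible} iff it is covered by countably many sets $Y$ with $\bigcup g[Y]\notin\cU$. Let $F$ be the complement of the union of all negligible basic open sets. It suffices to show that $F$ is empty.

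Suppose not. Then $\bigcup g[O]\in\cU$ for each non-empty relatively open $O\subseteq F$. In particular $g$ is not constant on $F$, so there are two such sets $O,O'$ with disjoint images. Any two members of $\cU$ have infinite intersection. Hence for each $k$, the pairs $(y,y')$ with $g(y)\cap g(y')\not\subseteq k$ form an open dense subset of $O\times O'$. The Baire category theorem yields two distinct members of $A$ with infinite intersection, a contradiction.
\end{proof}

\subsection{The forcing and its fusion}
Let $T$ be a set of finite subsets of $\omega$, ordered by end-extension, with a least element. We call the elements of $T$ \emph{nodes} and the least one the \emph{root}. The \emph{blocks at $s\in T$} are the sets $t\setminus s$, where $t$ is an immediate successor of $s$ in $T$.

\begin{dfn}
The forcing $\QQ(\cA)$ consists of the pairs $p=(T,\cJ)$ such that $T$ is as above, $\cJ$ is admissible, and the family of blocks at each node is locally finite and $\cJ$-large. We let $(T',\cJ')\le(T,\cJ)$ iff $T'\subseteq T$ and $\cJ'\supseteq\cJ$. The extension is \emph{pure} iff the roots agree.
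\end{dfn}

This forcing has size continuum. For $s\in T$, let $T_s$ be the set of nodes extending $s$, and $p_s=(T_s,\cJ)$. For $a\notin\cJ$, we obtain a condition $p|a\le p$ by keeping only the nodes whose part above the root is included in $a$, and adjoining $\omega\setminus a$ to $\cJ$.

If $G$ is generic, let $m$ be the union of the roots of its conditions. For each $p\in G$, the set $m$ consists of the root of $p$ followed by an infinite sequence of consecutive blocks of $p$. Moreover $p_s\in G$ for each node $s$ of $p$ along $m$.

\begin{lem}\label{l.basic}\leavevmode
\begin{enumerate}[(a)]
\item A condition $(T,\cJ)$ is in $G$ iff $m$ is almost disjoint from every member of $\cJ$, and every finite initial segment of $m$ is an initial segment of a node of $T$.
\item If $A\subseteq\cA$ is analytic in $\V$, then in every extension of $\V[G]$, the set $m$ is almost disjoint from all members of $A$.
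\end{enumerate}
\end{lem}

\begin{proof}
(a) Here $\cJ$ is a set in $\V$ and is not reinterpreted. Necessity follows by density, using the conditions $p|a$. For sufficiency, let $p'=(T',\cJ')$ force the stated properties. We show $p'\le(T,\cJ)$. If $a\in\cJ\setminus\cJ'$, then $p'|a$ forces $m\subseteq^*a$, which is impossible. Every node of $T'$ is an initial segment of a node of $T$. So each $s\in T'$ has infinitely many one-point end-extensions which are initial segments of nodes of $T$. By local finiteness, only the nodes of $T$ have this property.

(b) Given $(T,\cJ)$, take an ultrafilter $\cU$ disjoint from $\cJ$, and adjoin to $\cJ$ the sets $c_i$ from Lemma~\ref{l.analytic}. The resulting condition forces each $m\cap c_i$ to be finite. The statement that each member of $A$ is included in some $c_i$ is $\mathbf\Pi^1_1$, hence absolute.
\end{proof}

We build conditions in two ways.

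\emph{Gluing.} Let $p$ have root $s$, and let $\cY$ be a locally finite $\cJ'$-large family of sets above $s$. Suppose that for each $e\in\cY$ we have $(T^e,\cJ')\le p$ with root $s\cup e$. Discard the members of $\cY$ which properly end-extend another member. Then $(\{s\}\cup\bigcup_eT^e,\cJ')$ is a pure extension of $p$.

\emph{Fusion.} List all finite subsets of $\omega$, each after its proper initial segments, and treat them in turn. If $s$ is a node of the current condition $r$, replace $r_s$ by a pure extension of our choice, and adopt its ideal for the whole tree. The blocks at $s$ never change afterwards. So the intersection of the trees, with the union of the ideals, is a condition.

\begin{lem}\label{l.pure}
Let $p=(T,\cJ)$ have root $s$.
\begin{enumerate}[(a)]
\item If $D$ is open and dense below $p$, there is a pure $q\le p$ with $q_{s\cup e}\in D$ for all blocks $e$ of $q$ at $s$.
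\item Let $\dot z$ name a point of a compact metric space $X$. There are a pure $q\le p$ and $c\in X$ such that for every $\varepsilon>0$ we have $q_{s\cup e}\Vdash d(\dot z,c)<\varepsilon$ for almost all blocks $e$ of $q$ at $s$, and for all of them if $\varepsilon=1$.
\item Let $\Sigma_0\supseteq\Sigma_1\supseteq\dots$ be such that each extension of $p$ has a node in each $\Sigma_i$. There is $q\le p$ in which the immediate successors of every node $t$ lie in $\Sigma_{|t|}$. Consequently, for any set $\Sigma$, some $q\le p$ has all of its nodes in $\Sigma$ or none.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For open $D$ and admissible $\cJ'\supseteq\cJ$, let $\cX(D,\cJ')$ be the family of non-empty $e$ above $s$ such that some $(T',\cJ')\in D$ below $p$ has root $s\cup e$. This family grows with $\cJ'$. Treating the countably many $e$ in turn, we find $\cJ'$ beyond which it does not grow. Let $a\notin\cJ'$. By density, $(T,\cJ')|a$ has an extension in $D$ with a longer root, so $a$ includes a member of $\cX(D,\cJ')$. Thus this family is $\cJ'$-large. Now thin and glue.

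(b) Let $F_k$ be a finite $2^{-k}$-net in $X$, and let $D_{k,y}$ be the set of conditions forcing $d(\dot z,y)\le2^{-k}$. By the proof of (a), there is $\cJ'$ such that $\bigcup_{y\in F_k}\cX(D_{k,y},\cJ')$ is $\cJ'$-large for all $k$. Let $\cU$ be an ultrafilter disjoint from $\cJ'$. Since $F_k$ is finite, there is $y_k\in F_k$ such that $\cU$ contains no set which is free for $\cX_k=\cX(D_{k,y_k},\cJ')$. Adjoining all these free sets to $\cJ'$ gives an admissible ideal for which all $\cX_k$ are large.

Choose $k_0<k_1<\dots$ such that $y_{k_i}$ converges, say to $c$. Apply Lemma~\ref{l.thin} to the families $\bigcup_{i\ge l}\cX_{k_i}$, for $l\in\omega$. To the members $e$ of the resulting family we can assign indices $i(e)$ tending to infinity with $e\in\cX_{k_{i(e)}}$. Glue the corresponding witnesses.

(c) Let $r\le p$ have root $t$. The sets $t'\setminus t$, where $t'\in\Sigma_{|t|}$ is a node of $r$ other than $t$, form a large family. Indeed, apply the assumption to an extension of $r|a$ with a longer root. Thin, glue and use fusion. For the last statement take $\Sigma_i=\Sigma$ and pass to a longer root.
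\end{proof}

\begin{lem}\label{l.limits}
Let $\dot z_n$ name points of compact metric spaces $X_n$. Each condition has an extension $q$, with points $c_s\in X_{|s|}$ attached to its nodes, such that:
\begin{enumerate}[(a)]
\item $q$ forces $d(\dot z_{|s|},c_s)<1$ for all nodes $s$ of $q$ along $m$.
\item For each $r\le q$ there is a gauge $h$ such that $r$ forces the following for all $j\ge k$ above its root. If $m\cap[k,h(j))=\emptyset$, then $s=m\cap k$ is a node of $r$ and $d(\dot z_{|s|},c_s)<2^{-j}$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{l.pure}(b) at all nodes by fusion. This gives (a). For (b), choose $h(j)$ with two properties. First, each of the finitely many blocks of $r$ with minimum below $j$ is included in $h(j)$. Second, $q_{s\cup e}\Vdash d(\dot z_{|s|},c_s)<2^{-j}$ whenever $e$ is a block of $q$ at a node $s\subseteq j$ and $\min e\ge h(j)$. If $m\cap[k,h(j))=\emptyset$, the first property shows that no block of $r$ along $m$ straddles $k$. So $m\cap k$ is a node of $r$, hence of $q$, and the second property applies.
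\end{proof}

\subsection{Master conditions which code the generic set}
Let $\Omega$ be a countable set of \emph{colors}. A \emph{pattern} is a non-empty finite complete graph with edges colored from $\Omega$. Place copies of all patterns, up to isomorphism, on disjoint finite subsets of $\omega$, and leave all other pairs of integers uncolored. Each integer then lies in only finitely many colored pairs.

For non-empty $\Gamma\subseteq\Omega$, call $a\subseteq\omega$ \emph{$\Gamma$-rich} iff it contains a copy of every pattern with colors in $\Gamma$. The sets which are not $\Gamma$-rich form a proper ideal containing the finite sets. This is the usual lexicographic product argument: if $a$ omits $\pi$ and $b$ omits $\pi'$, then $a\cup b$ omits the pattern obtained by replacing each vertex of $\pi$ with a copy of $\pi'$.

Fix an interval partition $\bar I$, and let $w(a)=\{n:a\cap I_n\ne\emptyset\}$.

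\begin{lem}\label{l.master}
Suppose $\cA\in M$ and $\Long(f)$ is $\Gamma$-rich for all $f\in\omega^\omega\cap M$. Let $\gamma(k,i)\in\Gamma$, for $k\in\omega$ and $i<2$, be distinct colors. Each $p\in\QQ(\cA)\cap M$ has an $M$-generic extension which forces the following, where $\Gamma'=\Gamma\setminus\{\gamma(k,1_m(k)):k\in\omega\}$.
\begin{enumerate}[(a)]
\item $\Long(f)$ is $\Gamma'$-rich for all $f\in\omega^\omega\cap M[G]$.
\item Each color $\gamma(k,1_m(k))$ occurs on only finitely many pairs from $w(m)$.
\end{enumerate}
\end{lem}

Taking $\Gamma=\Omega$ infinite and $\bar I$ dominating $M$, we see in particular that $\QQ(\cA)$ is proper.

\begin{proof}
Starting with the ideal of $p$, choose admissible ideals $\cJ_0\subseteq\cJ_1\subseteq\dots$ in $M$ which generate an $M$-generic filter for the poset of admissible ideals. Call a tree $T\in M$ \emph{usable} iff $(T,\cJ_i)$ is a condition for some $i$.

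Call $a\subseteq\omega$ \emph{small} iff there are $i$ and a sequence $\langle\cC_k\rangle\in M$ of compact hereditary subsets of $\cJ_i$ such that
\begin{equation}\label{e.small}
\{n:a\cap I_n\notin\cC_{\min I_n}\}
\end{equation}
is not $\Gamma$-rich. The small sets form an $F_\sigma$ family which is closed under subsets and finite unions.

A small set $a$ and a set $c\in\bigcup_i\cJ_i$ cannot cover $\omega$. Otherwise, take $i$ and $\langle\cC_k\rangle$ witnessing smallness, with $c\in\cJ_i$. By elementarity, Lemma~\ref{l.long} holds for them with some $f\in M$. Then \eqref{e.small} contains almost all of $\Long(f)$, so it is $\Gamma$-rich, a contradiction. Therefore the small sets and $\bigcup_i\cJ_i$ generate an admissible ideal $\cK$.

\begin{claim}\label{c.blocks}
Let $T$ be usable with root $s$. Let $D\in M$ be open dense, let $\dot f\in M$ name an element of $\omega^\omega$, and let $\pi$ be a pattern with colors in $\Gamma$. Then the sets $e$ above $s$ with the following two properties form a $\cK$-large family:
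\begin{itemize}
\item $w(e)$ is a copy of $\pi$;
\item for some usable $T^e\subseteq T$ with root $s\cup e$ and some $i$, the condition $(T^e,\cJ_i)$ lies in $D$ and forces $w(e)\subseteq\Long(\dot f)$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of claim]
Below a condition with root $t$, consider the conditions in $D$ which have a longer root $t\cup e$, with $e$ above $t$, and force
\begin{equation}\label{e.bound}
\dot f(k)\le\max e\quad\text{for all }k\le\min e.
\end{equation}
They form an open dense set. Use Lemma~\ref{l.pure}(a), fusion, and the genericity of the ideals $\cJ_i$. We get $i$ and a condition $(T^*,\cJ_i)\in M$ with root $s$ and $T^*\subseteq T$ such that for each block $e$ at each node $t\in T^*$, the condition $(T^*_{t\cup e},\cJ_i)$ is in $D$ and forces \eqref{e.bound}. If $e\subseteq I_n$, it thus forces $n\in\Long(\dot f)$.

Let $\cC_k$ consist of the sets which are free for the family of blocks at some node $t\subseteq k$ of $T^*$. Suppose $a\notin\cK$. Then $a$ is not small, so \eqref{e.small} contains a copy $n_1<\dots<n_l$ of $\pi$ with $I_{n_1}$ above $s$. Let $t_0=s$. Given a node $t_{j-1}\subseteq\min I_{n_j}$, the set $a\cap I_{n_j}$ includes a block at $t_{j-1}$, which leads to a node $t_j$. Now $e=t_l\setminus s\subseteq a$ and $T^e=T^*_{t_l}$ are as required.
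\end{proof}

List all triples $(D,\dot f,\pi)$ as in the claim as $(D_l,\dot f_l,\pi_l)$. We build a tree by choosing the blocks at one node at a time, in an $\omega$-sequence of steps which treats every node. Along the way we enlarge the ideal, starting from $\cK$. Each node $s$ is the root of a usable tree assigned to it, and we begin with the tree of $p$.

Let $s$ be a node on level $l$, and put
\[
\Gamma_s=\Gamma\setminus\{\gamma(k,1_s(k)):k\le\max s\},
\]
with $\Gamma_\emptyset=\Gamma$. Let $\pi=\pi_l$ if the colors of $\pi_l$ are in $\Gamma_s$, and let $\pi$ be the one-point pattern otherwise. Apply the claim to the tree assigned to $s$ and to $(D_l,\dot f_l,\pi)$. Discard the sets $e$ with small minimum, so that $w(e)$ lies above $w(s)$ and no colored pair joins $w(s)$ to $w(e)$. Thin the family by Lemma~\ref{l.thin}, and keep the members which are minimal under end-extension. These are the blocks at $s$. Assign $T^e$ to $s\cup e$.

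The resulting tree, with the union of the ideals, is a condition $q\le p$. If $q\in G$, then $m$ passes through each level of $q$, so $G$ meets each $D_l\cap M$. If the colors of $\pi_l$ are in $\Gamma'$, then they are in $\Gamma_s$ for every node $s$ along $m$. So $\Long(f_l)$ contains a copy of $\pi_l$, which gives (a). Finally, if $s$ is a node along $m$ with $\max s\ge k$, then all pairs from $w(m)$ with color $\gamma(k,1_m(k))$ lie in $w(s)$. This gives (b).
\end{proof}

\subsection{P-points and the gaps of the generic set}

\begin{lem}\label{l.ppoint}
The forcing $\QQ(\cA)$ preserves P-points.
\end{lem}

\begin{proof}
Let $\cU$ be a P-point and let $\dot y$ name a subset of $\omega$. By properness it suffices to find, below any given condition, a condition forcing $\dot y$ or its complement to almost include a member of $\cU$.

Apply Lemma~\ref{l.limits} with $\dot z_n=\dot y$ and the metric $2^{-\min(a\triangle b)}$ on $\mathcal P(\omega)$. By Lemma~\ref{l.pure}(c), and passing to complements if necessary, we get $r=(T,\cJ)\le q$ with $c_s\in\cU$ for all $s\in T$. Let $h$ be the gauge for $r$. Take $b\in\cU$ with $b\subseteq^*c_s$ for all $s\in T$. By Lemma~\ref{l.long} with $\cC_k=\{\emptyset\}$, there is $f$ such that no union of infinitely many disjoint $f$-long intervals is in $\cJ$.

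Choose $k_0<k_1<\dots$ above the root such that $k_{i+1}\ge h(k_i),f(k_i)$, and $b\setminus k_{i+1}\subseteq c_s$ for all nodes $s\subseteq k_i$. For $l\in\mathbb Z/4\mathbb Z$ let $a_l=\bigcup_{i\equiv l}[k_i,k_{i+1})$. Fix $l$ with $a_l\in\cU$.

For each positive $i\equiv l$, the condition $r|a_{l+2}$ forces $m\cap[k_{i-1},k_{i+2})=\emptyset$. Hence it forces that $\dot y$ agrees below $k_{i+1}$ with $c_s$, where $s=m\cap k_{i-1}$, and so that $b\cap[k_i,k_{i+1})\subseteq\dot y$. Thus it forces $b\cap a_l\subseteq^*\dot y$.
\end{proof}

For $p\in G$ let $Z_p=\{n:m\res n\text{ is a node of }p\}$. These sets generate a non-principal filter $\cN$ in $\V[m]$. The next lemma parallels an observation of Miller \cite{Miller84} about rational perfect set forcing.

\begin{lem}\label{l.N}
In $\V[m]$, the filter $\cN$ is a P-point.
\end{lem}

\begin{proof}
Given names $\dot Z^i$ for subsets of $\omega$, apply Lemma~\ref{l.limits}(a) to $\dot z_n=\{i\le n:n\in\dot Z^i\}$, with the discrete metric. The resulting $q$ forces $\dot z_{|s|}=c_s$ for all its nodes $s$ along $m$. Let $\Sigma_i=\{s:\{0,\dots,i\}\subseteq c_s\}$.

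Some $r\le q$ has all of its nodes in $\Sigma_0$ or none. It forces $Z_r$ to be included in $\dot Z^0$ or disjoint from it. So $\cN$ is an ultrafilter. If $q$ forces all $\dot Z^i$ into $\cN$, then each extension of $q$ has a node in each $\Sigma_i$. Lemma~\ref{l.pure}(c) then gives $r\le q$ forcing $Z_r\subseteq^*\dot Z^i$ for all $i$.
\end{proof}

We now use preservation of P-points as a substitute for the Laver property.

\begin{lem}\label{l.gap}
Suppose $\V[m]\models\mathsf{CH}$, and every P-point of $\V[m]$ generates an ultrafilter in $\W\supseteq\V[m]$. Let $X$ be a compact metric space in $\V$, and let $z\in\W$ be a point of $X$. Then $\V$ contains a gauge $h$ and a sequence of finite sets $C_k\subseteq X$ such that for almost all $k$ and all $j\ge k$,
\[
m\cap[k,h(j))=\emptyset\implies d(z,C_k)\le2^{1-j}.
\]
\end{lem}

\begin{proof}
Work first in $\V[m]$. Let $F_n$ be a finite $2^{-m(n)}$-net in $X$, and let $S=\{(n,u):u\subseteq F_n\}$. For $b\subseteq S$ with sections $b_n$, put $\delta_n(b)=|b_n|\,2^{-|F_n|}$. Call $b$ \emph{big} iff $\lim_{n\to\cN}2^n\delta_n(b)=\infty$.

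The set $S$ is big, and finite sets are not. If a big set is split in two, one part is big. Moreover, any decreasing sequence of big sets $b^i$ has a big pseudo-intersection. Indeed, by Lemma~\ref{l.N} there is a member of $\cN$ along which $2^n\delta_n(b^i)\to\infty$ for every $i$, and we may take $b_n=b_n^{i(n)}$ with $i(n)\to\infty$ slowly enough. So by $\mathsf{CH}$, the usual recursion gives a P-point $\cU$ on $S$ consisting of big sets.

In $\W$, choose $y_n\in F_n$ within $2^{-m(n)}$ of $z$. Some $b\in\cU$ is included in $\{(n,u):y_n\in u\}$ or is disjoint from it. In the first case let $S_n$ be the set of points of $F_n$ lying in all members of $b_n$. In the second case let it be the set of points lying in none. Then $y_n\in S_n$ and $\delta_n(b)\le2^{-|S_n|}$. Hence $Z=\{n:|S_n|\le n\}\in\cN$. In $\V[m]$, choose $z_n\in X^{n+1}$ listing $S_n$ whenever $n\in Z$.

By density there is $r\in G$ with $Z_r\subseteq Z$ which satisfies Lemma~\ref{l.limits}(b) for these $z_n$, with a gauge $h$ and tuples $c_s$. Let $C_k$ consist of the entries of all $c_s$ with $s\subseteq k$. Suppose $k$ is large, $j\geq k$ and $m\cap[k,h(j))=\emptyset$. Then $s=m\cap k$ is a node of $r$, so $n=|s|\in Z$. Also $m(n)>j$ and $d(z_n,c_s)<2^{-j}$. Thus $d(z,C_k)\le2^{-m(n)}+2^{-j}\le2^{1-j}$.
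\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem~\ref{t.new}(b)]
By Lemmas~\ref{l.basic}(a) and~\ref{l.master}, the iteration is of the kind considered in \S\ref{s.prelim}. We write $m_\xi$ for its generic sets, and verify $(\star)$.

Fix $\bar I$ dominating $M$. Let $\Omega=(M\cap\alpha)\times\omega\times2$. For $\xi\in M$ with $\xi\le\alpha$, let $\Gamma_\xi$ name
\[
\Omega\setminus\{(\eta,k,1_{m_\eta}(k)):\eta\in M\cap\xi,\ k\in\omega\}.
\]
For each pattern $\pi$, the set $O_\pi=\{f:\Long(f)\text{ contains a copy of }\pi\}$ is open. Let $\cO_\xi$ consist of the $O_\pi$ such that $\pi$ has colors in $\Gamma_\xi$. Let $\varphi_\xi$ say that each color $(\xi,k,1_{m_\xi}(k))$ occurs on only finitely many pairs from $w(m_\xi)$.

The statement $(*_0)$ holds because $\bar I$ dominates $M$. Lemma~\ref{l.master}, applied in $\V[G_\xi]$ to $M[G_\xi]$ and $\gamma(k,i)=(\xi,k,i)$, gives the other assumption of Lemma~\ref{l.iteration}. So some $q\le p$ forces $\dot G\cap M\in K$, where $K$ is the Borel set of $M$-generic $H\ni p$ such that
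\begin{itemize}
\item $\Long(f)$ is $\Gamma^H_\alpha$-rich for all $f\in\omega^\omega\cap M[H]$, and
\item $m^H_\xi$ satisfies $\varphi_\xi$ for all $\xi\in M\cap\alpha$.
\end{itemize}

Let $H\ne H'$ be in $K$. Take $\xi$ as in \eqref{e.first}, and write $m=m_\xi^H$ and $m'=m_\xi^{H'}$. For $l\in m\triangle m'$, the color $(\xi,l,1_{m'}(l))$ belongs to $\Gamma^H_\alpha$ and occurs only finitely often in $w(m')$. So $w(m')$ is not $\Gamma_\alpha^H$-rich. It follows that $\Long(f)\setminus w(m')$ is infinite for each $f\in M[H]$, and therefore
\begin{equation}\label{e.unbounded}
(\forall f\in\omega^\omega\cap M[H])(\exists^\infty k)\quad m'\cap[k,f(k))=\emptyset.
\end{equation}

Let $z=\dot z^H$ and $z'=\dot z^{H'}$. In $M$, write $\cR$ as an increasing union of closed relations $\cR_k$. By Lemma~\ref{l.ppoint} and Fact~\ref{f.standard}, we may apply Lemma~\ref{l.gap} in $M[H']$ to $m'$ and $z'$. It gives $h$ and $\langle C_k\rangle$ in $M[H'_\xi]=M[H_\xi]$.

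Since $z$ is new in $M[H]$, it is not related to any point of $C_k$. So in $M[H]$ we can choose $j(k)\ge k$ such that $(z,y)\notin\cR_k$ whenever $d(y,C_k)\le2^{1-j(k)}$. Apply \eqref{e.unbounded} to $h\circ j$. For infinitely many $k$ we get $d(z',C_k)\le2^{1-j(k)}$, and hence $(z,z')\notin\cR_k$. Thus $\neg(z\mathrel{\cR}z')$.
\end{proof}

\section{Co-analytic maximal orthogonal families in the two extensions}\label{s.mof}

The orthogonal families given by Theorem~\ref{t.new} need not be orthogonal to one another. Lebesgue decomposition removes this difficulty.

\begin{prop}\label{p.criterion}
There is a $\Pi^1_1$ mof iff every measure is non-orthogonal to a member of some analytic orthogonal family coded in $\eL$.
\end{prop}

\begin{proof}
If there is a $\Pi^1_1$ mof, there is no Cohen real over $\eL$ \cite{FT}. So $\omega_1^{\eL}=\omega_1$, and the mof is a union of Borel sets coded in $\eL$.

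For the converse, fix a universal $\Sigma^1_1$ set $B\subseteq\omega^\omega\times P(2^\omega)$. Call $c$ \emph{good} iff its section $B_c$ is an orthogonal family; this is a $\Pi^1_1$ property. For good $c\in\eL$ and $\nu\in B_c$, the set
\[
S(c,\nu)=\{\lambda:\lambda\not\perp\nu\text{ and }\lambda\in B_d\text{ for some good }d<_{\eL}c\}
\]
is countable. List it as $\langle\lambda_j\rangle$, and let $\nu^c$ be the singular part of $\nu$ with respect to $\sum_j2^{-j}\lambda_j$. Let $\mathcal M$ consist of the normalizations of all non-zero $\nu^c$.

We have $\nu^c\le\nu$, and $\nu^c$ is orthogonal to all members of $B_d$ for good $d<_{\eL}c$. So $\mathcal M$ is an orthogonal family. Given $\mu$, take the least good $c$ such that $\mu\not\perp\nu$ for some $\nu\in B_c$. Then $\mu$ is orthogonal to all members of $S(c,\nu)$, hence to $\nu-\nu^c$. So $\mu\not\perp\nu^c$, and $\mathcal M$ is maximal.

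Membership in $\mathcal M$ is witnessed by $c$, $\nu$, a list of the $<_{\eL}$-predecessors of $c$, the set of indices of the good ones, and a list of $S(c,\nu)$. Correctness of the first list is $\Sigma^1_2$. Correctness of the set of indices and of the second list is a conjunction of $\Sigma^1_1$ and $\Pi^1_1$ statements. The decomposition of $\nu$ is expressed using the arithmetical relations $\perp$ and $\ll$. So $\mathcal M$ is $\Sigma^1_2$, and Fact~\ref{f.code} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.laver}]
Let $\mu$ be a measure in the extension. Let $\alpha$ be least such that $\mu\not\perp\nu$ for some $\nu\in\eL[G_\alpha]$. In $\eL[G_\alpha]$, choose countably many measures $\lambda_j$ from earlier stages so as to maximize the mass of the part of $\nu$ which is absolutely continuous with respect to $\sum_j2^{-j}\lambda_j$. The remaining part $\nu'$ of $\nu$ is orthogonal to all measures from earlier stages.

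By minimality of $\alpha$ we have $\mu\perp\lambda_j$ for all $j$, so $\mu\not\perp\nu'$. By Theorem~\ref{t.new}(a), the normalization of $\nu'$ lies in an analytic orthogonal family coded in $\eL$. Now apply Proposition~\ref{p.criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.nomad}]
Over $\eL$, iterate forcings $\QQ(\cA_\xi)$ for $\xi<\omega_2$ with countable support. By Fact~\ref{f.standard}(d), cardinals are preserved and the continuum becomes $\aleph_2$. Moreover, every $\omega_1$-sequence of reals appears at some stage below $\omega_2$. By the usual bookkeeping we can therefore arrange the following. Whenever $\langle A_i:i<\omega_1\rangle$ is a sequence of analytic sets in the final model whose union is an infinite almost disjoint family, there is $\xi$ such that a sequence of codes for it lies in $\eL[G_\xi]$ and $\cA_\xi=\bigcup_iA_i\cap\eL[G_\xi]$. This family is infinite by absoluteness.

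(d) By Lemma~\ref{l.basic}(b), the set $m_\xi$ is almost disjoint from every member of every $A_i$ in the final model. So $\bigcup_iA_i$ is not maximal. Every $\mathbf\Sigma^1_2$ set is a union of $\aleph_1$ Borel sets.

(a) Non-orthogonality is $F_\sigma$, so the proof of Theorem~\ref{t.laver} applies, now using Theorem~\ref{t.new}(b).

(b) Let $E$ be the equivalence relation. In any $E$-class, a member which appears at the least possible stage is $E$-new at that stage. By Theorem~\ref{t.new}(b), each class thus meets an analytic $E$-discrete set coded in $\eL$. Select from each class its unique member in the set of this kind with the $<_{\eL}$-least code. As in Proposition~\ref{p.criterion}, the resulting transversal is $\Sigma^1_2$. Its complement consists of the points equivalent to a different, selected point, so it is $\Sigma^1_2$ as well.

(c) A recursion along $<_{\eL}$ gives a P-point of $\eL$ which is $\Sigma^1_2$ in every extension. By Lemma~\ref{l.ppoint} and Fact~\ref{f.standard}(c), it generates an ultrafilter in the final model. This ultrafilter is $\Sigma^1_2$, and hence $\Delta^1_2$.
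\end{proof}

\section{Questions}\label{s.questions}

The Laver model satisfies $\mathfrak b=\aleph_2$. The model of Theorem~\ref{t.nomad} satisfies $\mathfrak s=\aleph_2$, since each $m_\xi$ is unsplit over $\eL[G_\xi]$. We do not know the answers to the following.

\begin{enumerate}[label=\arabic*.]
\item Is a $\Pi^1_1$ mof consistent with $\mathfrak b=\mathfrak s=\aleph_2$?
\item Does either of the two models have a $\Delta^1_2$ Hamel basis?
\end{enumerate}

\end{document}
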